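\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thrm}{Theorem}
\newtheorem*{cor1}{Corollary 1}
\newtheorem*{cor2}{Corollary 2}
\newtheorem*{cor3}{Corollary 3}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{defn}{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Reflection functors in dimension four]{Reflection functors for symplectic reflection algebras in dimension four}
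\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct reflection functors for the symplectic reflection algebras of all finite subgroups of $\mathrm{Sp}_4(\C)$. They lead to a mutation rule on characters which computes finite dimensional simple modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $H_{t,c}$ be the symplectic reflection algebra \cite{EG} of a finite group $G\subset\mathrm{Sp}(V)$. The irreducibility theorems of Ginzburg \cite{Gi}, for $t\neq0$, and Martino \cite{Ma}, for $t=0$, label primitive ideals and Poisson prime ideals by conjugacy classes of subgroups of $G$. Losev \cite{L1} traced the ideals with a given label back to finite dimensional modules for the algebra of that subgroup. The problem which remains is to find these modules, and here the associated variety gives no information.

\subsection{} When $\dim V=2$ the problem was solved by Crawley-Boevey and Holland \cite{CBH}, using reflection functors on the McKay quiver. In higher dimension the available classifications depend on extra structure. For complex reflection groups there is category $\mathcal O$, as used in \cite{Ch,BP}. For wreath products one can build on dimension two, as in \cite{EM,Ga}. A primitive group which preserves no Lagrangian subspace has neither structure, and all infinite families of such reflection groups occur in dimension four \cite{Co,BRS}. Recent work on quaternionic groups includes the modules of \cite{CG} and the non-abelian Hodge theorem of \cite{NH}, which compares $H_{t,c}$-modules with modules over the skew group ring.

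\subsection{} We treat all finite groups with $\dim V=4$ by one method. A \emph{seed} is a basis of the character ring together with two integer matrices. The first seed records the decomposition of tensor products with $V$ and $\wedge^2V$, and the others arise from it by an elementary mutation rule. The principal result (Theorem \ref{main}) reads as follows.\medskip
\begin{center}
\textit{Mutations are induced by equivalences of module categories, and a seed which is\\ admissible and positive at $c$ lists all finite dimensional simple $H_{1,c}$-modules.}
\end{center}
\medskip

Admissibility and positivity are conditions on explicit quadratic polynomials. The theorem also provides a wall-crossing procedure for finding such a seed when $c$ lies in a certain polytope $\overline\Omega$. As an illustration we classify the simple modules, throughout $\overline\Omega$, for the primitive group $\mathrm{SL}_2(\mathbb F_5)$ acting on binary cubics.

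This falls short of a classification for every $G$ and $c$ in two ways. First, the procedure is proved to cross a wall only when the vertices which vanish there are not joined by arrows. Other walls may be crossed by several mutations, as in \ref{sl25}, but we have not proved that this is always possible. Second, the procedure stays inside $\overline\Omega$. Other parameters are related to these by Namikawa's Weyl group and the derived equivalences of \cite{L2}, and we do not follow characters through those symmetries.

\subsection{} Several ideas are borrowed. The trace argument in \ref{deduce} is that of \cite{CBH}. Our mutation is an algebraic Mukai flop, compare \cite{Ha}, and it exchanges arrows with relations as does the triality of \cite{GGP}. Carrying Hodge--Riemann relations across flips goes back to McMullen \cite{Mc}, and the picture of alcoves with positive polynomials is that of \cite{ABM}. The one analytic input is a vanishing theorem for instantons \cite{ADHM,At}.

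The theorem is stated in \S\ref{statement} and applied in \S\ref{appl}. The algebras and vector bundles behind it are introduced in \S\ref{prelim}, and \S\ref{proof} contains the proof.

\section{The Main Theorem}\label{statement}

\subsection{Symplectic reflection algebras}\label{sra}

Let $(V,\omega)$ be a complex symplectic vector space of dimension four, and let $G\subset\mathrm{Sp}(V)$ be finite. An element $s\in G$ is a \emph{reflection} if $1-s$ has rank two. We then write $\omega_s$ for the two-form which agrees with $\omega$ on $(1-s)V$ and has kernel $V^s$. Let $\p$ be the space of pairs $\eta=(t,c)$, where $t\in\C$ and $c$ is a class function on the reflections. Put
$$\kappa_\eta=t\omega+\sum_s c(s)\,\omega_s\otimes s\ \in\ \wedge^2V^*\otimes\C G .$$
The algebra $H_\eta=H_{t,c}$ is the quotient of $TV\rtimes G$ by the relations $[x,y]=\kappa_\eta(x,y)$ for $x,y\in V$. We call $\eta$ \emph{real} if $t\in\mathbb R$ and $c(s^{-1})=\overline{c(s)}$ for all $s$.

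Every virtual character $\chi$ of $G$ gives a quadratic form $d_\chi$ on $\p$, defined by $\chi(\kappa_\eta^2)=d_\chi(\eta)\,\omega^2$. Explicitly,
\begin{equation}\label{dchi}
d_\chi(t,c)=t^2\chi(1)+t\sum_s c(s)\chi(s)+\sum_{s,s'}c(s)c(s')\,\frac{\omega_s\wedge\omega_{s'}}{\omega^2}\,\chi(ss').
\end{equation}

Let $P$ be the stabiliser of a non-zero vector. All its non-identity elements are reflections. An irreducible character $\sigma$ of $P$ gives the linear form
$$\lambda(t,c)=t\sigma(1)+\sum_{1\neq s\in P}c(s)\sigma(s),$$
and we call these the \emph{local forms}. Let $\Omega$ be the set of real $c$ such that $\lambda(1,c)>0$ for every local form $\lambda$. It is open and convex, and contains $0$.

\subsection{Seeds}\label{seeds}

Let $\{\chi_i: i\in I\}$ be the irreducible characters of $G$.

\begin{defn}
The \emph{initial seed} is the triple $(b,a,f)$ given by
$$b_i=\chi_i,\qquad a_{ij}=\langle\chi_i\chi_V,\chi_j\rangle,\qquad f_{ij}=\langle\chi_i\chi_{\wedge^2V},\chi_j\rangle .$$
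A vertex $k\in I$ is \emph{mutable} if $a_{kk}=0$ and $f_{kk}=1$. The \emph{mutation} at such a vertex is the triple $(b',a',f')$, with $a'$ and $f'$ symmetric, in which for $i,j\neq k$
\begin{gather*}
b'_j=b_j+(a_{kj}-f_{kj})\,b_k,\qquad a'_{kj}=f_{kj},\qquad f'_{kj}=a_{kj},\\
f'_{ij}=f_{ij}-a_{ki}a_{kj}+f_{ki}f_{kj},
\end{gather*}
and all other entries are unchanged. A \emph{seed} is the result of a sequence of mutations of the initial seed.
\end{defn}

We abbreviate $d_{b_i}$ to $d_i$. A seed is \emph{admissible at} $\eta$ if, at each mutation in its sequence, the mutated vertex $k$ had $d_k(\eta)\neq0$. It is \emph{positive at} a real $\eta$ if there is a real $\xi\neq\eta$ such that every $d_i$ is positive on the half-open segment $[\xi,\eta)$.

\begin{example}
Let $G$ be dihedral of order $10$, and let $V$ be the sum of two copies of the reflection representation $\chi$. The trivial character $1$ is mutable, while $a_{1\chi}=2$, $f_{1\chi}=0$ and $f_{\chi\chi}=5$. Mutation at $1$ makes the vertex $\chi$ mutable, with $b_\chi=\chi+2\cdot1$. This is the character of the simple module $\C[z,\bar z]/(z^2,\bar z^2)$ of the rational Cherednik algebra.
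\end{example}

\subsection{}\label{walk}

Fix $c\in\overline\Omega$ and put $\eta(\tau)=(1,\tau c)$. The \emph{walk to $c$} starts at time $0$ with the initial seed. Suppose it has reached time $\tau_0$. If no $d_i(\eta(\tau))$ vanishes for $\tau_0<\tau<1$, the walk \emph{ends}. Otherwise let $\tau_1$ be the first such zero, and let
$$\Sigma=\{i\in I: d_i(\eta(\tau_1))=0\}.$$
If $a_{ij}\neq0$ for some $i,j\in\Sigma$, the walk is \emph{blocked}. If not, we mutate once at each vertex of $\Sigma$ and continue from time $\tau_1$. Part (3) below shows that this makes sense.

\subsection{}\label{main} The three parts of the theorem concern equivalences, classification and wall-crossing.

\begin{thrm}
Let $G$ be any finite subgroup of $\mathrm{Sp}_4(\C)$.
\begin{enumerate}
\item Let $(b,a,f)$ be a seed admissible at $\eta\in\p$. Then the category of $H_\eta$-modules is equivalent to the category of representations of a quiver with vertex set $I$, with $a_{ij}$ arrows and $f_{ij}$ inhomogeneous quadratic relations from $j$ to $i$. A representation of dimension vector $(r_i)$ corresponds to a module with $G$-character $\sum r_ib_i$.
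\item Let $c$ be real, and let $(b,a,f)$ be admissible and positive at $(1,c)$. Then the finite dimensional simple $H_{1,c}$-modules are in bijection with the vertices $i$ for which $(1,c)$ lies in the radical of $d_i$. The module attached to $i$ has character $b_i$.
\item Let $c\in\overline\Omega$. At each step of the walk to $c$, the finite dimensional simple $H_{1,\tau_1c}$-modules are in bijection with $\Sigma$. Unless the walk is blocked, $f_{ij}=\delta_{ij}$ for $i,j\in\Sigma$. After finitely many steps the walk ends or is blocked. If it ends, its last seed is admissible and positive at $(1,c)$.
\end{enumerate}
\end{thrm}

Parts (1) and (2) apply to every sequence of mutations, whether or not it comes from a walk.

\section{Applications}\label{appl}

\subsection{} For parameters in $\Omega$ the theorem describes the whole prime spectrum.

\begin{cor1}
Let $c\in\Omega$ and take a seed which is admissible and positive at $(1,c)$. The non-zero prime ideals of $H_{1,c}$ are the annihilators of the modules in Theorem \ref{main}(2).
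\end{cor1}

\begin{proof}
Let $K$ be a non-zero ideal. Since $\mathrm{gr}\,H_{1,c}$ is prime, the associated variety of $K$ is a proper union of symplectic leaves of $V/G$. Suppose it contains the two dimensional leaf with stabiliser $P$. By \cite{L1}, the symplectic reflection algebra of $P$ on the plane $(V^P)^\perp$ then has a non-zero finite dimensional module. In that algebra $1+\sum_{1\neq s\in P}c(s)s$ is a commutator, so its trace on the module is zero. But this trace is a non-empty sum of numbers $\lambda(1,c)>0$. Hence $K$ has finite codimension.
\end{proof}

\subsection{Binary cubics}\label{sl25}

Let $G=\mathrm{SL}_2(\mathbb F_5)\subset\mathrm{SL}_2(\C)$ act on $V=S^3\C^2$. The reflections are the twenty elements of order three, so $c$ is a single number, and $\overline\Omega=[-\frac12,1]$.

\begin{cor2}
For $-\frac12\leq c\leq1$ the finite dimensional simple $H_{1,c}$-modules are exactly those with the following parameters and dimensions.
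$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccccccc}
c&-\frac12&-\frac25&-\frac3{10}&-\frac14&-\frac1{10}&\frac15&\frac3{10}&\frac12&\frac35&\frac34&\frac45&\frac9{10}\\ \hline
\dim&30&8,8&9&5&1&2,2&9&5,5,20&18,18&45&32,32&81
\end{array}$$
\end{cor2}

\begin{proof}
Write $1,2,3,v,5,6$ for $S^0\C^2,\dots,S^5\C^2$. The remaining irreducibles are the Galois conjugates $\bar2,\bar3$ and the four dimensional representation $4$ of $A_5$. The initial matrices follow from the Clebsch--Gordan rule and
$$\wedge^2V=1+5,\quad S^6=4+\bar3,\quad S^7=6+\bar2,\quad S^8=5+4,\quad S^9=v+6 .$$
For reflections $s,s'$ one has $\omega_s\wedge\omega_{s'}=\frac16\det(1-ss')^{1/2}\omega^2$. If $g_m$ has order $m$, then (\ref{dchi}) becomes
$$d_\chi(1,c)=\chi(1)+20c\,\chi(g_3)+10c^2\big(4\chi(g_4)+4\chi(g_6)+\chi(g_{10})+\chi(g_{10}^3)\big).$$
So the initial seed has
\begin{gather*}
d_1=(1+10c)^2,\quad d_2=d_{\bar2}=2(1-5c)^2,\quad d_3=d_{\bar3}=3-30c^2,\\
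d_4=4+20c+20c^2,\quad d_v=4+20c-20c^2,\quad d_5=5-20c,\quad d_6=6-20c^2 .
\end{gather*}
Each row below gives a value of $c$, the vertices mutated there in order, and the polynomials which change. We always have $d_{\bar2}=d_2$. Moving down from $0$ gives
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{r|l|l}
-\frac1{10}&1&d_v=5(1+4c)^2,\ d_5=4-40c-100c^2\\
-\frac14&v&d_3=d_{\bar3}=2(2+5c)^2,\ d_4=(3+10c)^2,\ d_5=9-20c^2,\\
&&d_1=-4-20c+20c^2,\ d_2=-3-60c-30c^2,\ d_6=-4-80c-180c^2\\
-\frac3{10}&4&d_6=14+40c+20c^2,\ d_5=-60c(1+2c),\ d_v=-4-20c-20c^2\\
-\frac25&3,\bar3&d_6=30(1+2c)^2,\ d_2=5(1-2c)^2,\ d_v=-20(1+2c)(1+3c).
\end{array}$$
Moving up from $0$ gives
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{r|l|l}
\frac15&2,\bar2&d_3=d_{\bar3}=5(1-2c)^2,\ d_5=(3-10c)^2,\\
&&d_v=60c(1-2c),\ d_6=2+40c-120c^2\\
\frac3{10}&5&d_6=20(1-2c)^2,\ d_v=9-20c^2,\ d_1=-8+80c,\\
&&d_2=-7+40c-50c^2,\ d_4=-14+140c-180c^2\\
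\frac12&3,6,\bar3,3&d_2=2(3-5c)^2,\ d_6=5(1-2c)^2,\ d_{\bar3}=20(1-2c)^2,\\
&&d_4=36-60c+20c^2,\ d_5=-51+180c-140c^2\\
\frac35&2,\bar2&d_v=5(3-4c)^2,\ d_3=d_6=-13+40c-30c^2,\\
&&d_1=-44+200c-100c^2,\ d_5=-15+60c-40c^2\\
\frac34&v&d_3=d_6=2(4-5c)^2,\ d_4=(9-10c)^2,\ d_1=1+80c-20c^2,\\
&&d_2=-27+60c-30c^2,\ d_{\bar3}=-70+160c-80c^2,\\
&&d_5=-150+420c-280c^2\\
\frac45&3,6&d_2=5(1-2c)^2,\ d_{\bar3}=-6+20c^2,\\
&&d_v=-19+40c-20c^2,\ d_5=-22+100c-80c^2\\
\frac9{10}&4&d_5=20(1-c)(7-6c),\ d_v=20(1-c)(6c-5),\\
&&d_1=-80+260c-120c^2 .
\end{array}$$
The walk is blocked at $c=\frac12$, where $\Sigma=\{3,6,\bar3\}$, but the four mutations shown can be performed in turn. All polynomials of each seed are positive on the open interval from its row to the next row, or to the end of $\overline\Omega$. So each seed is admissible and positive on that interval and at its far endpoint. By Theorem \ref{main}(2) the simple modules correspond to the double zeros at those endpoints, and they have dimension $b_i(1)=d_i(1,0)$.
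\end{proof}

The mutation rule also gives the characters. For instance, the module of dimension $30$ has character $2\chi_1+\chi_3+\chi_{\bar3}+2\chi_4+2\chi_v+\chi_6$.

\subsection{}\label{t0} \textbf{The case $t=0$:} Mutation also produces Poisson prime ideals of the centre $Z$ of $H_{0,c}$ whose associated variety is a point.

\begin{cor3}
Take a seed admissible at $(0,c)$ and a mutable vertex $k$ with $d_k(0,c)=0$. Then $H_{0,c}$ has a simple module $L$ with character $b_k$, and $\mathrm{ann}_ZL$ is a Poisson maximal ideal.
\end{cor3}

\begin{proof}
The relations in Theorem \ref{main}(1) are written out in \ref{hodge}. The constant term of the single relation at $k$ is a square root of $d_k(0,c)$, so there is a one dimensional representation at $k$. Let $L$ be the corresponding module. As $a_{kk}=0$, we have $\Ext^1(L,L)=0$. For $z\in Z$ the derivation $\{z,-\}$ extends to $H_{0,c}$ by \cite{BrGo}. The resulting derivation $H_{0,c}\to\End L$ is inner, so it kills $Z$. Thus $\{Z,Z\}$ annihilates $L$.
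\end{proof}

\section{Preliminaries to the proof of Theorem \ref{main}}\label{prelim}

\subsection{Hodge algebras}\label{hodge}

\begin{defn}
A \emph{Hodge algebra} is a finite dimensional graded algebra $E=\bigoplus_{p=0}^4E^p$, where $E^0$ has a basis of orthogonal idempotents $e_i$ $(i\in I)$, equipped with a linear form $\int$ on $E^4$, a graded antilinear map $*$, and a linear map from $\p$ to the central elements of $E^2$. We write $E_{ij}=e_iEe_j$, denote the image of $\eta\in\p$ by $\eta=\sum\eta_i$ with $\eta_i\in E^2_{ii}$, and require, for $x\in E^p$ and $y\in E^q$:
\begin{enumerate}
\item[(H1)] $\int xy=(-1)^{pq}\int yx$, and this pairing is non-degenerate;
\item[(H2)] $(xy)^*=(-1)^{pq}y^*x^*$, $x^{**}=(-1)^px$, $\int x^*=\overline{\int x}$, and $*$ fixes each $e_i$ and each real $\eta$;
\item[(H3)] the Hermitian form $\int x^*y$ on $E^2_{ij}$ has exactly $\delta_{ij}$ positive squares.
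\end{enumerate}
It \emph{realises} a seed if $\dim E^1_{ij}=a_{ij}$, $\dim E^2_{ij}=f_{ij}$ and $\int\eta_i^2=d_i(\eta)$.
\end{defn}

We call $*$-fixed elements real. By (H3) the real part of $E^2_{ii}$ is a Lorentzian space. Its vectors of positive square form two half-cones, and the orthogonal complement of such a vector is negative definite.

An \emph{$(E,\eta)$-module} is a vector space $R=\bigoplus R_i$ with an element
$$\Q\in\bigoplus_{i,j}E^1_{ij}\otimes\Hom(R_j,R_i)\qquad\text{such that}\qquad\Q^2=\eta\otimes1 .$$
After a choice of bases this is a representation of a quiver with relations as in Theorem \ref{main}(1).

A real $\xi\in\p$ \emph{polarises} $E$ if $\int\xi_i^2>0$ for all $i$, and $\int\xi x^*x>0$ for all $0\neq x\in E^1$.

Put $U=V^*$. Since $G$ is finite, it commutes with an antilinear map $J$ on $U$ such that $J^2=-1$ and $\omega=Jz_1\wedge z_1+Jz_2\wedge z_2$ for some $z_1,z_2\in U$. Extend $J$ multiplicatively to $\wedge U$.

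\begin{lem}
The initial seed is realised by a Hodge algebra $E$, polarised by $(1,0)$, such that $(E,\eta)$-modules are the same as $H_\eta$-modules.
\end{lem}

\begin{proof}
Let $\rho_i$ be a unitary representation with character $\chi_i$. Set
$$E_{ij}=(\wedge U\otimes\Hom(\rho_j,\rho_i))^G,\qquad\textstyle\int\omega^2\otimes A=\tr A,\qquad(x\otimes A)^*=Jx\otimes A^\dagger,$$
and let $\eta_i$ be the image of $\kappa_\eta$ in $E^2_{ii}$. The element $\eta$ is central because $\omega_s\wedge(sx-x)=0$ for all $x\in\wedge U$. In the basis $z_1,Jz_1,z_2,Jz_2$ one sees that $\omega\wedge Jx\wedge x/\omega^2$ is positive definite on $U$, and that $Jy\wedge y/\omega^2$ is negative definite on $\{y\in\wedge^2U:\omega\wedge y=0\}$. This gives the polarisation and (H3); the other axioms are immediate. Finally, for $L=\bigoplus\rho_i\otimes R_i$, an element $\Q$ is an equivariant map $V\to\End L$, and $\Q^2=\eta$ says that $[x,y]=\kappa_\eta(x,y)$.
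\end{proof}

\subsection{Instantons}\label{inst}

For $0\neq z\in U$ let $\Pi$ be the plane spanned by $z$ and $Jz$. The lines $\PP(\Pi)$ are the \emph{real lines} of $\PP(U)$. An \emph{instanton} is a holomorphic vector bundle $\R$ on $\PP(U)$, trivial on each real line, with positive definite Hermitian forms on the spaces $R_\Pi=H^0(\PP(\Pi),\R)$. The resulting pairings of the fibres $\R_{Jz}$ and $\R_z$ are required to define a holomorphic isomorphism $\R\cong J^*\overline{\R}{}^\vee$. Instantons are closed under sums, duals and tensor products.

\begin{thrm}[\cite{ADHM}; \cite{At}, Chapter VI]
Every instanton $\R$ satisfies $H^1(\PP(U),\R(-2))=0$.
\end{thrm}

Applied to $\R^\vee\otimes\R$, this gives
\begin{equation}\label{vanish}
\Ext^1(\R(1),\R(-1))=0 .
\end{equation}
We also need the usual monad construction.

\begin{lem}
Let $\R_0\neq0$ and $\R_1$ be instantons, and let
$$\R_0(-1)\xrightarrow{\ \iota\ }\R_1\xrightarrow{\ \pi\ }\R_0(1)$$
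be a complex such that $\iota_z$ is injective and $\pi_{Jz}=\iota_z^\dagger$ for all $z\neq0$. Then its cohomology $\N$ is a non-zero instanton, with $N_\Pi=\ker\pi_z\cap\ker\pi_{Jz}$.
\end{lem}

\begin{proof}
The images of $\iota_z$ and $\iota_{Jz}$ are orthogonal, so $\ker\pi_z$ is the orthogonal sum of $N_\Pi$ and $\im\iota_z$. This trivialises $\N$ on $\PP(\Pi)$. The complex is isomorphic to its conjugate dual, so the restricted Hermitian forms make $\N$ an instanton. If $\N=0$, then $\R_1\cong\R_0(-1)\oplus\R_0(1)$ by (\ref{vanish}), and this bundle is not trivial on real lines.
\end{proof}

\subsection{Families of points}\label{points}

An $(E,0)$-module $R$ gives a complex $M=\bigoplus_i e_iE\otimes R_i$, whose differential is left multiplication by $\Q$. We have $M^0=R$, and $E$ acts on the complex from the right.

\begin{defn}
A \emph{family of points} for $E$ consists of non-zero instantons $\R_i$ and an element $\Q\in\bigoplus E^1_{ij}\otimes\Hom(\R_j,\R_i(1))$ with $\Q^2=0$. On $R_\Pi=\bigoplus R_{i,\Pi}$ this gives module structures $\Q_z$, linear in $z\in\Pi$. For every $z\neq0$ we require:
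\begin{enumerate}
\item[(F1)] $\Q_z^*=\Q_{Jz}$, where $(x\otimes A)^*=x^*\otimes A^\dagger$;
\item[(F2)] the complex $M$ of $(R_\Pi,\Q_z)$ is exact;
\item[(F3)] $R_\Pi$ is a direct sum of $I$-graded subspaces stable under $\Q_z$ and $\Q_{Jz}$. Each summand has a local form $\lambda$ such that, for every $\eta\in\ker\lambda$, there are $\mu\in\C$ and an element $\mathsf T$ of degree one for which, on that summand,
$$\eta=\mu\,\Q_z^*\Q_z+\Q_z\mathsf T+\mathsf T\Q_z .$$
\end{enumerate}
\end{defn}

\begin{lem}
The algebra of Lemma \ref{hodge} has a family of points.
\end{lem}

\begin{proof}
Take the trivial bundles given by the regular representation $L=\C G$, and put $\Q_z(g)=gz\otimes g$. Condition (F1) is clear. Condition (F2) holds because $\wedge U$ is exact under multiplication by $gz$.

Let $P$ be the stabiliser of $z$, which fixes $\Pi$ pointwise. Decompose $L$ into modules $L_\sigma=\mathrm{Ind}_P^G\sigma$ with $\sigma$ irreducible, and let $\lambda$ be the local form of $\sigma$. Split the complex $\wedge U\otimes\End L_\sigma$, with differential $[\Q_z,-]$, into blocks indexed by pairs of cosets. On the block $(gP,g'P)$ the differential is multiplication by $gz-g'z$, so the off-diagonal blocks are exact.

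All reflections in $P$ have the same form $\omega_s=\omega'$, where $\omega-\omega'$ is the component of $\omega$ in $\wedge^2\Pi$. If $\lambda(\eta)=0$, the $(P,P)$ block of $\eta$ is therefore $t(\omega-\omega')$, which equals $\mu\,Jz\wedge z$ for some $\mu$. (When $P=1$ we have $t=0$ and take $\mu=0$.) The invariant cocycle $\eta-\mu\Q_z^*\Q_z$ thus has zero diagonal blocks, and so is the coboundary of an invariant element.
\end{proof}

\subsection{}\label{theta}

For the rest of this section $E$ is a Hodge algebra with a family of points. When $z$ is fixed we write $R=R_\Pi$ and $\Q=\Q_z$, so that $\Q^2=\Q^{*2}=\Q\Q^*+\Q^*\Q=0$. Define a sesquilinear form on $M$ by $(x\otimes r,y\otimes r')=\langle r,r'\rangle\int x^*y$. For $m\in M^p$ and real $\phi\in E^2$ we have
$$(\Q m,n)=(-1)^p(m,\Q^*n),\qquad(m\phi,n)=(m,n\phi).$$

\begin{lem}
If $m\in M^1$ and $(m,\Q^*\Q m)=0$, then $m\in\Q R+\Q^*R$.
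\end{lem}

\begin{proof}
Let $R'$ be the kernel of $\Q\Q^*$ on $R$. For $r\in R'$, exactness gives a unique $r'$ with $\Q^*r=\Q r'$, and $r'\in R'$. An eigenvector of the map $r\mapsto r'$ would be killed by $\Q_{Jz-\nu z}$ for some $\nu\in\C$, contrary to (F2). Hence $R'=0$.

The subspace $W=\Q\Q^*R$ of $M^2$ is orthogonal to $\Q M^1$, which contains it. Its dimension is $\dim R$, and by (H3) this is the number of positive squares on $M^2$. So $W^\perp/W$ is negative definite. As $(\Q m,\Q m)=0$, we get $\Q m=\Q\Q^*r$ for some $r$, and exactness finishes the proof.
\end{proof}

\subsection{}\label{definite}

Call a real $\phi\in E^2$ \emph{nef} if $\int x^*x\phi\geq0$ for all $x\in E^1$. Then $\|m\|_\phi^2=(m,m\phi)$ defines a seminorm on $M^1$, which vanishes exactly when $m\phi=0$. For $r,r'\in R$ the relations in \ref{theta} give
\begin{equation}\label{pyth}
\|\Q r+\Q^*r'\|^2_\phi=\|\Q r\|_\phi^2+\|\Q r'\|_\phi^2 .
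\end{equation}
We say that $r\in R$ is \emph{$\phi$-singular} if $\Q r\phi=0$. By (\ref{pyth}) it is equivalent that $\Q^*r\phi=0$.

\begin{lem}
Suppose that $E^1_{kk}=0$ and $\dim E^2_{kk}=1$. There is a real $h\in E^2_{kk}$ with $\int h^2=1$ such that $x^*x$ is a positive multiple of $h$ for every non-zero $x\in E^1e_k$.
\end{lem}

\begin{proof}
Choose a real $h$ with $\int h^2=1$, and define a Hermitian form on $E^1e_k$ by $x^*y=\langle x,y\rangle h$. If it is indefinite, there are orthogonal $x\in E^1_{ik}$ and $y\in E^1_{jk}$ with $\langle x,x\rangle=1$ and $\langle y,y\rangle=-1$. By (H1) and (H2), the elements $xy^*\in E^2_{ij}$ and $yx^*\in E^2_{ji}$ are then orthogonal, and both have Hermitian square $-\langle x,x\rangle\langle y,y\rangle=1$. This contradicts (H3). So, after a change of sign, $h$ is nef.

If $r\in R_k$ is $h$-singular, then $rh=\Q n$ by exactness, and
$$\langle r,r\rangle=(rh,rh)=(rh,\Q n)=\pm(\Q^*rh,n)=0 .$$
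With Lemma \ref{theta} and (\ref{pyth}), this shows:
\begin{equation}\label{kill}
\text{if }m\in M^1e_k\text{ satisfies }mh=0\text{ and }\Q^*\Q m=0,\text{ then }m=0 .
\end{equation}

Now suppose that $0\neq x\in E^1_{jk}$ has $x^*x=0$, so that $xh=0$. Take $0\neq r\in R_k$ and put $m=x^*\otimes r$. For some $\psi\in E^2_{kk}$ we have $(m,\Q^*\Q m)=\int\psi x^*x=0$. Hence $m=\Q r_1+\Q^*r_2$ with $r_1,r_2\in R_j$. Since $mx=0$, applying $\Q^*$ and $\Q$ shows that $\Q^*\Q$ kills $r_1x$ and $r_2x$. By (\ref{kill}), $x\otimes r_1=x\otimes r_2=0$. So $m=0$, a contradiction.
\end{proof}

\subsection{}\label{bubble}

The next result is the reason that the walk meets only linear walls inside $\Omega$.

\begin{prop}
Let $\phi\in E^2$ be nef and non-zero, with $\phi^2=0$, and let $I_\phi=\{i:\phi e_i\neq0\}$. There are numbers $m_i\geq0$ $(i\in I_\phi)$, not all zero, such that the linear form $\eta\mapsto\sum m_i\int\eta_i\phi$ is a multiple of a local form.
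\end{prop}

\begin{proof}
Put $e=\sum_{i\in I_\phi}e_i$. We first show that $eR$ contains a non-zero $\phi$-singular vector for some $z$. Suppose not.

As $z$ varies, the complexes $Me$ form an exact complex of bundles $\mathcal M$, whose term of degree $p$ is an instanton twisted by $\mathcal O(p)$. Let $\mathcal K\supset\mathcal J$ be the kernel and image of right multiplication by $\phi$. The quotient $\mathcal M/\mathcal K$ has three terms. Give the middle one the metric $\|\cdot\|_\phi$, and identify the last with $e\R(2)$ by $y\otimes r\mapsto(\int y\phi)r$. By (F1) and our assumption, $(\mathcal M/\mathcal K)(-1)$ satisfies the hypotheses of Lemma \ref{inst}. So there is a non-zero instanton $\N$ such that, in the derived category,
$$\mathcal M/\mathcal K\simeq\N(1)[-1],\qquad\mathcal K\simeq\N(1)[-2],\qquad\mathcal J\simeq\N(3)[-3].$$
The morphism $\mathcal J\to\mathcal K$ is zero by (\ref{vanish}). Hence $(\mathcal K/\mathcal J)(-3)$ has $\N[-2]$ as a direct summand, and its restriction to a real line has non-zero hypercohomology in degree two.

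This restriction has the form
$$B^1\otimes\mathcal O(-2)\to B^2\otimes\mathcal O(-1)\to B^3\otimes\mathcal O,$$
where $B^p$ is $\ker\phi/\im\phi$ in $M^pe$. A \v Cech computation identifies its second hypercohomology with the kernel of $\Q^*\Q:B^1\to B^3$. An element of the kernel is an $m\in M^1e$ with $m\phi=0$ and $\Q^*\Q m=n\phi$ for some $n$. Then $(m,\Q^*\Q m)=(m\phi,n)=0$, so $m=\Q r+\Q^*r'$ with $r,r'\in eR$, by Lemma \ref{theta}. By (\ref{pyth}) both $r$ and $r'$ are $\phi$-singular, so $m=0$. This is a contradiction.

Now take a non-zero $\phi$-singular vector $r=\sum r_i\in eR$. We may assume that it lies in one summand of (F3), with local form $\lambda$. For $\eta\in\ker\lambda$ we obtain
$$\sum\langle r_i,r_i\rangle\textstyle\int\eta_i\phi=(r\phi,\eta r)=\big(r\phi,(\mu\Q^*\Q+\Q\mathsf T+\mathsf T\Q)r\big)=0,$$
because $\Q r\phi=\Q^*r\phi=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

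\subsection{}\label{deduce}

Let $E$ be a Hodge algebra which has a family of points and realises a seed, and let $k$ be mutable. Take $h$ from Lemma \ref{definite} and write $\eta_k=\alpha(\eta)h$, so that $d_k=\alpha^2$. The theorem will be deduced from three claims, which are proved afterwards.

\begin{claim}[\textbf{1}]
The mutated seed is realised by a Hodge algebra $E'$ with $E'^1_{ij}=E^1_{ij}$ for $i,j\neq k$. On this space the forms $\int\eta x^*x$ of $E$ and $E'$ agree if $\alpha(\eta)=0$, or if $a_{kj}=f_{kj}=0$. On $E'^1e_k$ the form is positive definite for real $\eta$ with $\alpha(\eta)<0$.
\end{claim}

\begin{claim}[\textbf{2}]
If $\alpha(\eta)\neq0$, there is an equivalence between $(E,\eta)$-modules and $(E',\eta)$-modules which preserves finite dimensionality and the class $\sum(\dim R_i)b_i$.
\end{claim}

\begin{claim}[\textbf{3}]
$E'$ has a family of points.
\end{claim}

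By Lemmas \ref{hodge} and \ref{points} and induction, every seed is realised by a Hodge algebra with a family of points, and part (1) of the theorem holds.

For part (2) put $\eta=(1,c)$, and let $\xi$ be as in the definition of positivity. Then $\eta_i$ lies in the closure of the half-cone containing $\xi_i$. So $\int\xi_i\eta_i\geq0$, with equality only if $\eta_i=0$. In particular $\eta_i=0$ if and only if $\eta$ lies in the radical of $d_i$. The form $\int\xi xy$ on $E^1$ is skew-symmetric, so every finite dimensional module satisfies
$$\sum_i\dim R_i\textstyle\int\xi_i\eta_i=(\int\otimes\tr)(\xi\Q^2)=0 .$$
It is therefore supported on the vertices with $\eta_i=0$, and $\Q^2=0$.

If $(R,\Q)$ is simple, then so is $(R,\nu\Q)$ for every $\nu\in\C^\times$. But $H_{1,c}$ has only finitely many finite dimensional simple modules \cite{ES}. Hence every path of positive length has trace zero on $R$. These paths then span a nilpotent ideal in the image of the path algebra, so $\Q=0$ and $\dim R=1$. Conversely, each vertex with $\eta_i=0$ carries a one dimensional module. This proves (2).

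\subsection{} We turn to part (3). For $x\in E^1_{ij}$ put $\gamma=x^*x\in E^2_{jj}$ and $\gamma'=-xx^*\in E^2_{ii}$. These elements are real, and (H1) gives
\begin{equation}\label{sign}
\textstyle\int\eta\gamma=\int\eta\gamma',\qquad\int\gamma^2=-\int\gamma'^2 .
\end{equation}

Assume inductively that $\eta(\tau)$ polarises the current algebra $E$ for $\tau$ slightly greater than $\tau_0$. This is true at the start, by Lemma \ref{hodge}. If it remains true for all $\tau<1$, the walk ends with a seed positive at $(1,c)$. Otherwise let $\eta$ be the first point of the segment which fails to polarise, and let $\xi$ be a slightly earlier one. Every local form is positive at $\eta$. Put $\Sigma=\{i:d_i(\eta)=0\}$.\medskip

(a) \textit{If $i\notin\Sigma$ and $0\neq x\in E^1_{ij}$ has $\int\eta x^*x=0$, then $\int\gamma^2>0$ and $\eta_j=0$.} The element $\gamma'$ is non-zero, since $\int\xi\gamma'>0$, and it is orthogonal to $\eta_i$. So $\int\gamma'^2<0$, and $\int\gamma^2>0$ by (\ref{sign}). As $\eta_j$ is orthogonal to $\gamma$ and has non-negative square, it is zero.

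In particular $\Sigma\neq\emptyset$, for otherwise $\eta$ would polarise $E$. Thus $\eta=\eta(\tau_1)$.\medskip

(b) \textit{There is no non-zero nef $\phi$ with $\phi^2=0$ such that $\int\eta_i\phi=0$ and $\int\xi_i\phi>0$ for all $i\in I_\phi$.} Indeed, Proposition \ref{bubble} would give a multiple of a local form which vanishes at $\eta$ but not at $\xi$.\medskip

(c) \textit{If $k\in\Sigma$ then $\eta_k=0$.} Otherwise $\phi=\eta_k$ contradicts (b).

At each earlier mutation, $\alpha(\eta(\tau))$ was a non-constant affine function of $\tau$ vanishing at the time of that mutation. So the current seed is admissible at all later points of the segment. Part (2) now shows that $\Sigma$ indexes the finite dimensional simple $H_\eta$-modules.\medskip

(d) \textit{If the walk is not blocked, then $f_{kl}=\delta_{kl}$ for $k,l\in\Sigma$.} Let $k\in\Sigma$. Every non-zero $x\in E^1_{ik}$ has $i\notin\Sigma$, so by (a) and (c) the element $x^*x$ lies in the half-cone containing $\xi_k$. If $f_{kk}>1$, any non-zero vector on the boundary of that half-cone is nef, and contradicts (b). Hence $k$ is mutable, and $E^2_{kk}=\C h_k$ as in Lemma \ref{definite}.

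Suppose that $E^2_{kl}\neq0$ for distinct $k,l\in\Sigma$. Choose $y\in E^2_{kl}$ with $\int y^*y=-1$, and put $\phi=h_k+h_l+y+y^*$. Then $\phi^2=0$. For $x\in E^1_{ik}$ and $x'\in E^1_{il}$ write $x^*x=|x|^2h_k$ and $x'^*x'=|x'|^2h_l$. The Cauchy--Schwarz inequality in the negative definite spaces $E^2_{kl}$ and $\eta_i^\perp\subset E^2_{ii}$ gives
$$\textstyle\big|\int x'^*xy\big|^2\leq-\int(x^*x')^*(x^*x')=\int(xx^*)(x'x'^*)\leq|x|^2|x'|^2 .$$
Therefore $\int(x+x')^*(x+x')\phi=|x|^2+|x'|^2+2\,\mathrm{Re}\int x'^*xy\geq0$. So $\phi$ is nef, again contradicting (b).\medskip

(e) \textit{After mutation at the vertices of $\Sigma$, the point $\eta(\tau)$ polarises for $\tau$ slightly greater than $\tau_1$.} For $i\notin\Sigma$ the positive number $d_i(\eta)$ is unchanged. For $k\in\Sigma$ the form $d_k=\alpha^2$ is unchanged. If $i,j\notin\Sigma$, the form $\int\eta x^*x$ on $E^1_{ij}$ is positive definite by (a), and is unchanged by Claim (1). For $k\in\Sigma$ the function $\alpha(\eta(\tau))$ changes from positive to negative at $\tau_1$. So Claim (1) gives positivity on the new space $E'^1e_k$, and (\ref{sign}) gives it on $e_kE'^1$. This completes the induction.\medskip

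(f) \textit{The walk has finitely many steps.} Consider the form
$$[\chi,\psi]=\frac1{|G|}\sum_{g\in G}\det(1-g)\,\chi(g)\overline{\psi(g)} .$$
It is integral and positive semi-definite. Its radical consists of the virtual characters vanishing on $G_0=\{g:V^g=0\}$. The initial seed satisfies $[b_i,b_j]=2\delta_{ij}-2a_{ij}+f_{ij}$, and the formulas in \ref{seeds} preserve this identity. Thus $[b_k,b_k]=3$ at every mutable vertex, which leaves finitely many possibilities for the restriction of $b_k$ to $G_0$.

If $\omega_s\wedge\omega_{s'}\neq0$ then $ss'\in G_0$. So by (\ref{dchi}) the numbers $d_k(0,c)$ form a finite set. For a vertex mutated at time $\tau_1$ we have $d_k(\eta(\tau))=b_k(1)(1-\tau/\tau_1)^2$. Hence $\tau_1^2d_k(0,c)=b_k(1)$ is a positive integer. Since $\tau_1<1$, only finitely many times occur. This proves (3).

\subsection{} \textit{Proof of Claim (1)}: An algebra satisfying (H1) is determined by the $E^0$-bimodules $E^1$ and $E^2$, the product $E^1\times E^1\to E^2$, and the non-degenerate symmetric form on $E^2$. The spaces $E^3$ and $E^4$ are recovered as the duals of $E^1$ and $E^0$. Associativity amounts to
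\begin{equation}\label{cyclic}
\textstyle\int(x_1x_2)(x_3x_4)=-\int(x_2x_3)(x_4x_1)\qquad(x_1,\dots,x_4\in E^1),
\end{equation}
and $\eta=\sum\eta_i$ is central exactly when $\int\eta xy$ is skew-symmetric on $E^1$. We describe these data in a symmetrical way.

Put $e=1-e_k$, $A=eE^1e$, $X=eE^1e_k$ and $Y=eE^2e_k$. Identify $e_kE^1e$ with $X^\vee$ by $\varphi x=\varphi(x)h$, and $e_kE^2e$ with $Y^\vee$ by means of $\int$. By Lemma \ref{definite}, multiplication by $h$ is a bijection $X\to E^3e_k$. So each $a\in A$ acts on $X\oplus Y$, exchanging the summands, by
$$a\cdot x=ax,\qquad(a\cdot y)h=ay .$$
Since $\int x\varphi\,x'\varphi'=-\varphi(x')\varphi'(x)$, the products $x\varphi$ span a copy of $\End X$ on which the form is $-\tr(TT')$. Let $K$ be its orthogonal complement in $eE^2e$. Then
$$E^1=A\oplus X\oplus X^\vee,\qquad E^2=K\oplus\End X\oplus(Y\oplus Y^\vee)\oplus\C h .$$
Pairing with $x\varphi$ and with $Y$, one finds for $a,a'\in A$
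\begin{gather*}
aa'=(aa')_K+aa'|_X,\qquad ax=a\cdot x,\qquad\varphi a=\varphi\circ a,\\
x\varphi=x\otimes\varphi,\qquad\varphi x=\varphi(x)h,\qquad\eta=\eta_K+\alpha(\eta)(1_X+h).
\end{gather*}
With these formulas, (\ref{cyclic}) and the centrality of $\eta$ hold automatically whenever a factor lies in $X$ or $X^\vee$. For factors in $A$ they read
\begin{align*}
\textstyle\int(a_1a_2)_K(a_3a_4)_K+\int(a_2a_3)_K(a_4a_1)_K&=\tr_{X\oplus Y}(a_1a_2a_3a_4),\\
\textstyle\int\eta_K(a_1a_2+a_2a_1)_K&=\alpha(\eta)\tr_{X\oplus Y}(a_1a_2).
\end{align*}
Both conditions are symmetric in $X$ and $Y$. We define $E'$ by the same formulas with $X$ and $Y$ exchanged. It satisfies (H1), and its dimensions are $a'_{ij}$ and $f'_{ij}$. For $j\neq k$ the number $\int\eta_j^2$ increases by $(a_{kj}-f_{kj})\alpha(\eta)^2$, as required.

Next we define $*$ on $E'$. The spaces $X$ and $Y$ carry positive definite Hermitian forms, $\int x^*x'h$ and $-\int y^*y'$. Write $x^\flat=\langle x,-\rangle$ and $y^\flat=\langle y,-\rangle$. In $E$ we have $x^*=x^\flat$, $y^*=-y^\flat$, and $T^*=T^\dagger$ for $T\in\End X$. So $K$ is stable under $*$, and (H2) gives
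\begin{equation}\label{adj}
\langle a\cdot x,y\rangle=\langle x,a^*\cdot y\rangle,\qquad\langle a\cdot y,x\rangle=-\langle y,a^*\cdot x\rangle .
\end{equation}
On $E'$ keep $*$ unchanged on $A$, $K$ and $h$, and put
$$y^*=-y^\flat,\quad(y^\flat)^*=y,\quad x^*=-x^\flat,\quad(x^\flat)^*=-x,\quad T^*=T^\dagger\ \ (T\in\End Y).$$
By (\ref{adj}) this satisfies (H2) for products of two elements of degree one. It also conjugates the form on $E'^2$, and so it extends by duality to all of $E'$. The Hermitian form is negative definite on the summand $\End X$ of $E^2$, and on the summands $\End Y$, $X$ and $X^\vee$ of $E'^2$. Hence (H3) passes from $E$ to $E'$.

Finally, for $a\in A\cap E^1_{ij}$ the number $\int\eta a^*a$ changes by $\alpha(\eta)(\tr_X-\tr_Y)(a^*a)$. This vanishes if $\alpha(\eta)=0$ or $e_jX=e_jY=0$. For $y\in Y=E'^1e_k$ we have $\int\eta y^*y=-\alpha(\eta)\langle y,y\rangle$. This proves Claim (1).\medskip

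\subsection{} \textit{Proof of Claim (2)}: Let $\bar R=\bigoplus_{j\neq k}R_j$, and let $\bar\Q$ be the component of $\Q$ in $A\otimes\End\bar R$. Put $XR=\bigoplus e_jX\otimes R_j$ and $YR=\bigoplus e_jY\otimes R_j$. Through the action of $A$ on $X\oplus Y$, the element $\bar\Q$ defines maps
$$u:XR\to YR,\qquad w:YR\to XR .$$
The other components of $\Q$ are maps $\iota:R_k\to XR$ and $\pi:XR\to R_k$. Write $\alpha=\alpha(\eta)$. Then $\Q^2=\eta$ says that $(\bar\Q^2)_K=\eta_K$ and
\begin{equation}\label{old}
wu+\iota\pi=\alpha,\qquad u\iota=0,\qquad\pi w=0,\qquad\pi\iota=\alpha .
\end{equation}
An $(E',\eta)$-module consists of $(\bar R,\bar\Q)$ with the same $K$-relation, and maps $\iota':R'_k\to YR$ and $\pi':YR\to R'_k$ such that
\begin{equation}\label{new}
uw+\iota'\pi'=\alpha,\qquad w\iota'=0,\qquad\pi'u=0,\qquad\pi'\iota'=\alpha .
\end{equation}
Equations (\ref{old}) imply $wuw=\alpha w$ and $uwu=\alpha u$. So (\ref{new}) is solved by
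\begin{equation}\label{reflect}
R'_k=\ker w,\qquad\iota'=\text{inclusion},\qquad\pi'=\alpha-uw .
\end{equation}
When $\alpha\neq0$, equations (\ref{old}) force $\iota$ to be an isomorphism onto $\ker u$, and (\ref{new}) force $\iota'$ to be an isomorphism onto $\ker w$. Hence (\ref{reflect}) and the symmetrical construction are inverse equivalences. Moreover $XR=\ker u\oplus\im w$, $YR=\ker w\oplus\im u$, and $u$ maps $\im w$ isomorphically onto $\im u$. Therefore
$$\dim R'_k-\dim R_k=\sum_{j\neq k}(f_{kj}-a_{kj})\dim R_j,$$
which says that $\sum(\dim R_i)b_i$ is preserved. This proves Claim (2).\medskip

\subsection{} \textit{Proof of Claim (3)}: We apply the notation above to a family of points for $E$, with $\alpha=0$. The exact complex $Me_k$ is
$$R_k\xrightarrow{\ \iota\ }XR\xrightarrow{(u,\pi)}YR\oplus R_k\xrightarrow{\,w+\iota\,}XR\xrightarrow{\ \pi\ }R_k .$$
Thus $\iota$ is injective. Using $wu=-\iota\pi$, we also get
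\begin{equation}\label{kernels}
\ker u=\im\iota,\qquad\ker w=u(\ker\pi)=\im uw .
\end{equation}
Condition (F1) and (\ref{adj}) give $\pi_{Jz}=\iota_z^\dagger$ and $w_{Jz}=u_z^\dagger$. By Lemma \ref{inst} the bundle $\R'_k=\ker\pi/\im\iota$ is a non-zero instanton. Put $\R'_j=\R_j$ for $j\neq k$, and let $\iota'$ and $\pi'$ be induced by $u$ and $-w$. By (\ref{kernels}) this is the construction (\ref{reflect}) in each fibre, so $\Q'^2=0$. It remains to check the three conditions of \ref{points}.\medskip

(F1) Let $\mathrm{pr}$ be the orthogonal projection onto $R'_{k,\Pi}=\ker\pi_z\cap\ker\pi_{Jz}$. Then $\iota'_z$ is the restriction of $u_z$, and $\pi'_z=-\mathrm{pr}\circ w_z$. Hence $\pi'_{Jz}=-\iota_z'^\dagger$. This is (F1) for $E'$, since there $y^*=-y^\flat$.\medskip

(F2) The cohomology of $\Q'_z$ in degree $p$ is dual to that of $\Q'_{Jz}$ in degree $4-p$. So it suffices to show that each $M'e_j$ has $H^0=H^1=0$ and Euler characteristic zero.

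Let $r=\dim R_k$ and $r'=\dim R'_k$. Then $\dim XR=2r+r'$ and $\dim YR=r+2r'$. So $M'e_k$ has Euler characteristic $3r'-2\dim YR+\dim XR=0$. For $j\neq k$ the Euler characteristics of $M'e_j$ and $Me_j$ differ by
$$f_{kj}(r+2r')-a_{kj}(2r+r')+(a_{kj}-2f_{kj})r'-(f_{kj}-2a_{kj})r=0 .$$

For $j=k$, the vanishing of $H^0$ and $H^1$ holds because $\iota'$ is an isomorphism onto $\ker w$. Let $j\neq k$. Suppose that a vector $v$ at the vertex $j$, in a module for $E$ or $E'$, satisfies $\bar\Q v=0$. If $\iota$ (respectively $\iota'$) is injective, the first equation of (\ref{old}) or (\ref{new}) shows that all components of $\Q$ (respectively $\Q'$) kill $v$. Hence $H^0(M'e_j)=H^0(Me_j)=0$.

A cocycle $m\in M'^1e_j$ defines an $(E',0)$-module $R'\oplus\C v$, with $v$ at the vertex $j$ and $\Q'v=m$. Let $\tilde u,\tilde w$ be its maps. They take values in $YR$ and $XR$, and $\tilde u\tilde w\tilde u=\tilde w\tilde u\tilde w=0$ by (\ref{new}). So $\tilde w\tilde u$ takes values in $\ker u=\im\iota$. Setting $\tilde\pi=-\iota^{-1}\tilde w\tilde u$ solves (\ref{old}), and makes $R\oplus\C v$ an $(E,0)$-module containing $R$. As $H^1(Me_j)=0$, there is $v_0\in R_j$ with $\bar\Q(v-v_0)=0$. By the previous paragraph $\Q'(v-v_0)=0$, so $m$ is a coboundary.\medskip

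(F3) The construction respects the decomposition of $R_\Pi$. So we may work in one summand $R$, on which $\eta=\mu\Q^*\Q+\Q\mathsf T+\mathsf T\Q$. Let $\Lambda$ be the algebra with basis $1,p,q,\varepsilon$, in which $qp=\mu\varepsilon$ and all other products of $p,q,\varepsilon$ vanish. On the free right $\Lambda$-module $R\otimes\Lambda$ the identity is equivalent to
$$\widetilde\Q^2=\varepsilon\eta,\qquad\text{where}\quad\widetilde\Q=(1+p)\Q+q\Q^*+\varepsilon\mathsf T .$$
Apply (\ref{reflect}) to $\widetilde\Q$, with the central element $\varepsilon\alpha(\eta)$ in place of $\alpha$. The maps $\varepsilon\alpha(\eta)-\tilde u\tilde w$ and $\tilde w$ form a complex of free $\Lambda$-modules. By (\ref{kernels}) it is exact in the middle modulo the radical of $\Lambda$. Hence $\ker\tilde w$ is a free direct summand, and its formation commutes with reduction modulo $\varepsilon$.

Now $\Lambda/(\varepsilon)$ is the coordinate ring of the first order neighbourhood of $z$ in $\Pi$. Over it the reflected module is $R'\otimes\Lambda/(\varepsilon)$ with the operator $(1+p)\Q'_z+q\Q'_{Jz}$. Lifting this trivialisation, we find $\mathsf T'$ such that
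$$\big((1+p)\Q'+q\Q'^*+\varepsilon\mathsf T'\big)^2=\varepsilon\eta .$$
This is (F3) for $E'$, with the same local form. Claim (3) follows, and with it the theorem. \qed

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{ABM} R.~Anno, R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Stability conditions for Slodowy slices and real variations of stability}, Mosc. Math. J. \textbf{15} (2015), 187--203.

\bibitem{At} M.F.~Atiyah, \emph{Geometry of Yang--Mills fields}, Scuola Normale Superiore, Pisa, 1979.

\bibitem{ADHM} M.F.~Atiyah, V.G.~Drinfeld, N.J.~Hitchin and Yu.I.~Manin, \emph{Construction of instantons}, Phys. Lett. A \textbf{65} (1978), 185--187.

\bibitem{BP} M.~Balagovi\'c and C.~Policastro, \emph{Category $\mathcal O$ for the rational Cherednik algebra associated to the complex reflection group $G_{12}$}, J. Pure Appl. Algebra \textbf{216} (2012), 857--875.

\bibitem{BRS} G.~Bellamy, G.~R\"ohrle and J.~Schmitt, \emph{Namikawa--Weyl groups of symplectic quotient singularities}, arXiv:2607.24158.

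\bibitem{BrGo} K.A.~Brown and I.~Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. reine angew. Math. \textbf{559} (2003), 193--216.

\bibitem{CG} L.~Cartaya and S.~Griffeth, \emph{Zero fibers of quaternionic quotient singularities}, arXiv:2402.00158.

\bibitem{Ch} T.~Chmutova, \emph{Representations of the rational Cherednik algebras of dihedral type}, J. Algebra \textbf{297} (2006), 542--565.

\bibitem{Co} A.M.~Cohen, \emph{Finite quaternionic reflection groups}, J. Algebra \textbf{64} (1980), 293--324.

\bibitem{CBH} W.~Crawley-Boevey and M.P.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

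\bibitem{EM} P.~Etingof and S.~Montarani, \emph{Finite dimensional representations of symplectic reflection algebras associated to wreath products}, Represent. Theory \textbf{9} (2005), 457--467.

\bibitem{ES} P.~Etingof and T.~Schedler, \emph{Poisson traces and $D$-modules on Poisson varieties}, with an appendix by I.~Losev, Geom. Funct. Anal. \textbf{20} (2010), 958--987.

\bibitem{GGP} A.~Gadde, S.~Gukov and P.~Putrov, \emph{$(0,2)$ trialities}, J. High Energy Phys. (2014), no.~3, 076.

\bibitem{Ga} W.L.~Gan, \emph{Reflection functors and symplectic reflection algebras for wreath products}, Adv. Math. \textbf{205} (2006), 599--630.

\bibitem{Gi} V.~Ginzburg, \emph{On primitive ideals}, Selecta Math. (N.S.) \textbf{9} (2003), 379--407.

\bibitem{Ha} W.~Hara, \emph{Non-commutative crepant resolution of minimal nilpotent orbit closures of type A and Mukai flops}, Adv. Math. \textbf{318} (2017), 355--410.

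\bibitem{L1} I.~Losev, \emph{Completions of symplectic reflection algebras}, Selecta Math. (N.S.) \textbf{18} (2012), 179--251.

\bibitem{L2} I.~Losev, \emph{Derived equivalences for symplectic reflection algebras}, Int. Math. Res. Not. (2021), no.~1.

\bibitem{Ma} M.~Martino, \emph{The associated variety of a Poisson prime ideal}, J. London Math. Soc. (2) \textbf{72} (2005), 110--120.

\bibitem{Mc} P.~McMullen, \emph{On simple polytopes}, Invent. Math. \textbf{113} (1993), 419--444.

\bibitem{NH} \emph{A non-abelian Hodge theorem for quaternionic reflection groups}, preprint, arXiv:2612.47313.

\end{thebibliography}

\end{document}
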